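\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PGL}{\operatorname{PGL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Quotients of Mumford Jacobians}
\author{Claude}
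\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

It is a classical fact that every abelian variety is a quotient of a Jacobian. Over an infinite field this is a theorem of Matsusaka~\cite{Mat52}, and over a finite field it follows from the Bertini theorems of Gabber~\cite{Gab01} and Poonen~\cite{Poo04}. Later refinements control the polarization (Welters~\cite{Wel87}), the genus of the curve (Bruce and Li~\cite{BruLi18}) or the complementary factor (Qiu~\cite{Qiu26}). Over a field $K$ which is complete for a discrete valuation, one would also like to control the reduction of the curve. This paper does so for abelian varieties with toric reduction.

Tate's uniformization of elliptic curves generalizes in two directions. An abelian variety with split toric reduction is the quotient of a torus by a lattice~\cite{Mum72b,BosLut91}, and a curve with split degenerate reduction, a \emph{Mumford curve}, is the quotient of a domain in $\PP^1$ by a Schottky group~\cite{Mum72a}. Manin and Drinfeld~\cite{ManDri73} connected the two by constructing the period lattice of the Jacobian of a Mumford curve. The converse problem is to decide which lattices can be reached in this way: is every abelian variety with split toric reduction a quotient of the Jacobian of a Mumford curve?

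Some cases are known. In dimension at most $3$, an abelian variety becomes isogenous to a product of Jacobians over a finite extension~\cite{OorUen73}, and these inherit its reduction type. The uniformization of Shimura curves by Cherednik and Drinfeld~\cite{Che76,Dri76}, and the theory of Drinfeld modular curves~\cite{GekRev96}, give countably many modular examples. Optimal elliptic quotients of Mumford Jacobians were studied by Papikian and Rabinoff~\cite{PapRab16}. We know of no earlier result that applies to a general abelian variety with toric reduction of dimension at least $4$, even if extensions of $K$ are allowed. The usual Bertini argument does not apply, because general hypersurfaces of large degree cut the toric components of a model in curves of positive genus.

We answer the question in every dimension, over $K$ itself, and with no assumption on the residue field. We prove that \emph{an abelian variety has split toric reduction if and only if it is an optimal quotient of the Jacobian of a Mumford curve over $K$, and if and only if it embeds in such a Jacobian} (Theorem~\ref{main}). A principally polarized one is even a Prym--Tyurin variety for a Mumford curve (Proposition~\ref{prym}). There is a version for non-split tori, which shows that every abelian variety with toric reduction is an optimal quotient of a Jacobian with toric reduction (Theorem~\ref{nonsplit} and Corollary~\ref{toric}).

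When $K$ is a local field one can ask for more, namely that the Schottky group be cocompact, as it is for Shimura curves. This is also possible. Writing $\Omega$ for the Drinfeld upper half plane of $K$, we prove that \emph{the optimal quotients of the Jacobians of the curves $\Gamma\backslash\Omega$, with $\Gamma\subset\PGL_2(K)$ a torsion free cocompact lattice, are exactly the abelian varieties with split toric reduction} (Theorem~\ref{lattice}).

The proof treats the valuations of the multiplicative periods and their unit parts separately. An isogeny makes the matrix of valuations diagonal and large. The unit parts cannot be simplified, but it turns out that they need not be. If $n-1$ translates of a theta divisor on an $n$-dimensional variety are kept far enough apart, then locally on the special fiber all their equations but at most one involve a single variable, and the remaining one is bilinear in two variables. The unit parts only affect the coefficients, and so every component of the intersection is rational. The models we use are Mumford's~\cite{Mum72b}. Studying a subvariety through a model adapted to its tropicalization is a standard technique, see Gubler~\cite{Gub07}. The passage to cocompact groups uses formal patching of covers, in the manner of Harbater~\cite{Har87}.

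Two questions are left open. We do not know the least possible genus; for a quotient of dimension $n\ge2$, not necessarily optimal, our construction gives $1+2^{n-1}(n-1)\,n!$. We also do not know which abelian varieties arise from arithmetic, possibly non-congruence, lattices.

\section{Intersections of theta divisors}\label{sec:theta}

Let $K$ be a field, complete for a discrete valuation $v$, with ring of integers $R$, uniformizer $\pi$ and residue field $k$. In this section we construct Mumford curves in abelian varieties whose periods have a special form.

Let us first recall the two uniformization theories. A proper nodal curve over $k$ is \emph{split degenerate} if the normalizations of its components are isomorphic to $\PP^1_k$ and all nodes and their branches are $k$-rational. A \emph{Mumford curve} over $K$ is a smooth, projective, geometrically connected curve of genus at least $2$ having a flat projective model over $R$ with split degenerate special fiber. By~\cite{Mum72a} these are exactly the curves $\Gamma\backslash(\PP^1-\mathcal{L}_\Gamma)$, where $\Gamma\subset\PGL_2(K)$ is a Schottky group of rank at least $2$ and $\mathcal{L}_\Gamma\subset\PP^1(K)$ is its limit set. The Jacobian $J(X)$ of a Mumford curve $X$ has split toric reduction.

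An abelian variety $A$ over $K$ has split toric reduction if and only if $A^{\an}=T/\Lambda$, with $T$ a split torus and $\Lambda\subset T(K)$ a lattice. Polarizations correspond to homomorphisms $H:\Lambda\to\Hom(T,\Gm)$ for which the pairing
\[
[x,y]=H(x)(y)\in K^\times
\]
is symmetric and $v([x,y])$ is positive definite. The principal ones are those with $H$ bijective. For all this see~\cite[\S\S1--2]{BosLut91} or~\cite[Chapter 6]{FrePut04}.

\begin{definition}
A \emph{period matrix} of size $n$ is a symmetric matrix $q=(q_{ij})$ with entries in $K^\times$ such that $(v(q_{ij}))$ is positive definite. It is \emph{orthogonal} if $v(q_{ij})=0$ for $i\ne j$.
\end{definition}

For $m\in\Z^n$ let $q^m\in\Gm^n(K)$ be the point with coordinates $\prod_jq_{ij}^{m_j}$. For a tuple $d=(d_1,\dots,d_n)$ of positive integers put $d\Z^n=\bigoplus_i d_i\Z$ and
\[
A_q=\Gm^n/\{q^m: m\in\Z^n\},\qquad B_{q,d}=\Gm^n/\{q^m: m\in d\Z^n\}.
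\]
The $A_q$ are exactly the principally polarized abelian varieties with split toric reduction, and $B_{q,d}\to A_q$ is an isogeny of degree $d_1\cdots d_n$. Set
\[
a(m)=\prod_i q_{ii}^{m_i(m_i-1)/2}\prod_{i<j}q_{ij}^{m_im_j}.
\]
Writing $z^m=\prod_i z_i^{m_i}$, we have
\begin{equation}\label{cocycle}
a(m)\,(q^\nu z)^m=a(\nu)^{-1}z^{-\nu}\cdot a(m+\nu)\,z^{m+\nu}\qquad(m,\nu\in\Z^n).
\end{equation}
The factor of automorphy $a(\nu)^{-1}z^{-\nu}$ defines a line bundle on $A_q$ giving the principal polarization. Its pullback $L$ to $B_{q,d}$ is ample, with $(L^n)=n!\,d_1\cdots d_n$.

For the rest of this section we fix $B=B_{q,d}$ and an element $c\in K$. We put $e=v(c)$ and $N_i=v(q_{ii})$, and we assume that
\begin{equation}\label{hyp}
q\text{ is orthogonal},\qquad n\ge2,\qquad d_i\ge2,\qquad e\ge2,\qquad N_i\ge ne.
\end{equation}
Let $t=(t_{\bar m})$ be variables indexed by the classes $\bar m\in\Z^n/d\Z^n$. For $1\le s\le n-1$ define
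\begin{equation}\label{theta}
F_s(z)=\sum_{m\in\Z^n}(1+t_{\bar m})\,T_{s,m}(z),\qquad T_{s,m}(z)=a(m)\,(c^{-s}z)^m,
\end{equation}
where $c^{-s}z=(c^{-s}z_1,\dots,c^{-s}z_n)$. If the variables $t$ are given values in $\pi R$, then by~\eqref{cocycle} each $F_s$ is a section of a translate of $L$. We let
\[
X_t\subset B
\]
be the closed subscheme defined by $F_1=\dots=F_{n-1}=0$.

To analyze $X_t$ we need a model of $B$. Let $\fT$ be the usual formal model of $\Gm$, glued from the charts
\[
U_r=\Spf R\langle x,y\rangle/(xy-\pi),\qquad x=z/\pi^r,\quad y=\pi^{r+1}/z\qquad(r\in\Z).
\]
Its special fiber is a chain of projective lines $P_r$, where $P_r$ corresponds to $v(z)=r$. The special fiber of $U_r$ consists of an affine line in $P_r$, with coordinate $x$, and an affine line in $P_{r+1}$, with coordinate $y$. An element $u\in K^\times$ acts on $\fT$ and takes $P_r$ to $P_{r+v(u)}$. As $q$ is orthogonal, $q^m$ shifts the $i$th chain in $\fT^n$ by $N_im_i$. Since $N_i\ge4$, we may form the quotient $\fB$ of $\fT^n$ by the lattice of $B$ in the Zariski topology. Its generic fiber is $B^{\an}$, and each product $\prod_iP_{r_i}$ embeds in $\fB_k$ as a closed subscheme.

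We will say that the component $P_r$ of the $i$th chain has \emph{color} $s$ if $r\equiv se\pmod{N_i}$, where $1\le s\le n-1$. By~\eqref{hyp}, no component has two colors and no two colored components are adjacent. For a chart $U=\prod_iU_{r_i}$, let $I_s$ be the set of $i$ such that $U_{r_i}$ meets a component of color $s$. It follows that
\begin{equation}\label{disjoint}
I_1,\dots,I_{n-1}\text{ are disjoint subsets of }\{1,\dots,n\}.
\end{equation}
For $i\in I_s$, let $\xi_i\in\{x_i,y_i\}$ be the coordinate along the colored component.

\begin{lemma}\label{local}
For each chart $U$ and each $s$ there is a unique $\mu\in\Z^n$ such that all the ratios $T_{s,m}/T_{s,\mu}$ lie in $\OO(U)$. The series $f_s=F_s/T_{s,\mu}$ converges in $\OO(U)[t]$, and
\begin{equation}\label{reduction}
f_s\equiv\sum_{S\subset I_s}\bigl(1+t_{\overline{m(S)}}\bigr)\,u_S\prod_{i\in S}\xi_i\pmod\pi,
\end{equation}
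where $u_S\in k^\times$, $u_\emptyset=1$, and the classes $\overline{m(S)}$ are distinct.
\end{lemma}

\begin{proof}
Put $h_i(j,w)=N_ij(j-1)/2+jw$. Since $h_i(j+1,w)-h_i(j,w)=N_ij+w$, the integer $j$ minimizes $h_i(\cdot,w)$ exactly when $-N_ij\le w\le-N_i(j-1)$. Let $\rho_i=r_i-se$. There is a unique integer $\mu_i$ which minimizes both $h_i(\cdot,\rho_i)$ and $h_i(\cdot,\rho_i+1)$. The off-diagonal periods are units, so up to a factor in $R^\times$ we have
\[
T_{s,m}/T_{s,\mu}=\prod_ix_i^{\alpha_i}y_i^{\beta_i},
\]
where
\[
\alpha_i=h_i(m_i,\rho_i+1)-h_i(\mu_i,\rho_i+1),\qquad\beta_i=h_i(m_i,\rho_i)-h_i(\mu_i,\rho_i).
\]
These exponents are non-negative, both tend to infinity with $|m_i|$, and $\alpha_i-\beta_i=m_i-\mu_i$. This gives the first assertion and the convergence.

As $x_iy_i=\pi$, the monomial is non-zero modulo $\pi$ if and only if $\alpha_i\beta_i=0$ for all $i$. For $m_i\ne\mu_i$ this happens in exactly two cases. Either $N_i\mid\rho_i$ and $m_i=\mu_i+1$, and the $i$th factor is $x_i$, or $N_i\mid\rho_i+1$ and $m_i=\mu_i-1$, and the $i$th factor is $y_i$. These are the two ways in which $i$ can belong to $I_s$, and in both the factor is $\xi_i$. We get~\eqref{reduction}, with $m(S)$ obtained from $\mu$ by changing each coordinate in $S$ by $\pm1$. The classes of the $m(S)$ are distinct because $d_i\ge2$.
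\end{proof}

On the overlap of two charts the two normalizations of $F_s$ differ by a unit. By~\eqref{cocycle}, the lattice of $B$ permutes the functions $f_s$ attached to the various charts. The equations $f_1=\dots=f_{n-1}=0$ therefore define a closed formal subscheme
\[
\fX\subset\fB\times_{\Spf R}\Spf R[[t]].
\]
Let $\fX_k$ be its fiber over the closed point $\pi=t=0$.

\begin{proposition}\label{special}
The scheme $\fX_k$ is a split degenerate curve, and $\fX$ is flat over $R[[t]]$. The completed local ring of $\fX$ at a node $P$ is $R[[t]][[x,y]]/(xy-\tau_P)$ with $\tau_P\ne0$.
\end{proposition}

\begin{proof}
Consider a chart $U$ which meets $\fX_k$. No $I_s$ is empty, for otherwise $f_s$ reduces to $1$. If $I_s=\{i\}$, then $f_s$ reduces to $1+u\xi_i$ with $u\in k^\times$. This defines a reduced rational point in the smooth locus of the $i$th factor, and so eliminates that factor. By~\eqref{disjoint} there are only two possibilities.

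The first is that all the $I_s$ have one element. One factor $U_{r_j}$ is then left over, and $\fX_k\cap U$ is isomorphic to its special fiber.

The second is that one $I_s$ is a pair $\{i,j\}$ and the others have one element. Then $\fX_k\cap U$ is the spectrum of
\[
k[\xi,\xi',\eta,\eta']/(\xi\xi',\ \eta\eta',\ 1+u_1\xi+u_2\eta+u_3\xi\eta),\qquad u_1,u_2,u_3\in k^\times,
\]
where $\xi=\xi_i$ and $\eta=\xi_j$. In a neighborhood of the locus $\xi=0$, the last equation gives $\eta=-(1+u_1\xi)/(u_2+u_3\xi)$. This is invertible, so $\eta'=0$, and the projection to the special fiber of $U_{r_i}$ is an open immersion there. The same holds near $\eta=0$, with $j$ in place of $i$. On the locus $\xi\eta\ne0$ we have the plane curve
\begin{equation}\label{conic}
(u_3\xi+u_2)(u_3\eta+u_1)=u_1u_2-u_3.
\end{equation}
It is smooth if $u_3\ne u_1u_2$, and otherwise consists of two lines defined over $k$ and crossing at a rational point.

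Thus $\fX_k$ is a nodal curve whose nodes and branches are rational. It has finitely many components. Each lies in some $\prod_iP_{r_i}$, where it is a product of rational points with either one factor, or a smooth curve of bidegree $(1,1)$ in two factors. So each component is a closed subscheme isomorphic to $\PP^1_k$, and $\fX_k$ is proper and split degenerate.

The scheme $\fB_k$ is Cohen--Macaulay of dimension $n$, and the $n-1$ functions $f_s$ cut out a curve in it. They therefore form a regular sequence on $\fB_k$, and flatness follows from the local criterion. At a node $P$, a flat deformation has the stated form for some $\tau_P\in R[[t]]$, see~\cite[2.23]{deJ96}. It remains to show that $\tau_P\ne0$.

Suppose first that $P$ is not the singular point of a curve~\eqref{conic}. Near $P$, the projection of $\fX$ to some $U_r\times\Spf R[[t]]$ is an open immersion on closed fibers. By flatness it is an open immersion, and we may take $\tau_P=\pi$.

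Suppose now that $P$ is the singular point of a curve~\eqref{conic}. All of $\xi_1,\dots,\xi_n$ are invertible at $P$, so the ambient completed local ring is $R[[t]][[\zeta_1,\dots,\zeta_n]]$, where $\zeta_l$ differs from $\xi_l$ by a constant. We look at the linear parts of the $f_s$ modulo $\pi$, using~\eqref{reduction}. If $I_s=\{l\}$, the linear part is a non-zero multiple of $\zeta_l$ plus a linear form in $t$. If $I_s=\{i,j\}$, it does not involve the $\zeta_l$, and it is a linear form in $t$ in which $t_{\overline{m(\emptyset)}}$ has coefficient $1$. These $n-1$ linear parts are independent. Hence the completed local ring of $\fX$ at $P$ is regular. In particular it is a domain, and $\tau_P\ne0$.
\end{proof}

We will also need the following well known form of the Lefschetz theorem (compare~\cite{Gab01}).

\begin{lemma}\label{lefschetz}
Let $X$ be a smooth curve which is the scheme theoretic intersection of $n-1$ ample divisors on an abelian variety $B$ of dimension $n\ge2$. Then $X$ is geometrically connected and the restriction map $B^\vee\to J(X)$ is a closed immersion.
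\end{lemma}

\begin{proof}
We may assume that the ground field is algebraically closed. The ideal $\mathcal{I}$ of $X$ has a Koszul resolution
\[
0\to E_{n-1}\to\dots\to E_1\to\mathcal{I}\to0,
\]
in which each $E_j$ is a sum of inverses of ample line bundles. For $M\in\Pic^0(B)$ we have $H^i(B,E_j\otimes M)=0$ for $i<n$, by~\cite[\S16]{Mum70}. Hence $H^1(B,\mathcal{I}\otimes M)=0$. So $H^0(B,M)\to H^0(X,M)$ is surjective and $H^1(B,\OO)\to H^1(X,\OO)$ is injective. Taking $M=\OO$ shows that $X$ is connected. If $M|_X$ is trivial, then $M$ has a non-zero section and is trivial. Thus $B^\vee\to J(X)$ is injective on points and on tangent spaces.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{curve}
Assume~\eqref{hyp}. There is a non-zero power series $\tau\in R[[t]]$ with the following property. Whenever $t$ has coordinates in $\pi R$ and $\tau(t)\ne0$, the scheme $X_t$ is a Mumford curve over $K$ of genus
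\[
1+\tfrac12(n-1)\,n!\,d_1\cdots d_n,
\]
and $B^\vee\to J(X_t)$ is a closed immersion.
\end{theorem}

\begin{proof}
Let $\tau$ be the product of the $\tau_P$. Specializing $\fX$ at $t$ gives a proper flat formal curve over $R$ with special fiber $\fX_k$ and generic fiber $X_t^{\an}$. An ample line bundle on $\fX_k$ lifts, as the obstructions lie in $H^2(\fX_k,\OO)=0$. By Grothendieck's existence theorem, the formal curve is the completion of a flat projective $R$-scheme, whose generic fiber is $X_t$ by rigid GAGA. This model is smooth over $R$ at the smooth points of $\fX_k$, and at a node it has the equation $xy=\tau_P(t)\ne0$. Hence $X_t$ is smooth. Now apply Lemma~\ref{lefschetz}. By adjunction the canonical bundle of $X_t$ has degree $(n-1)(L^n)$, which gives the genus.
\end{proof}

\begin{remark}\label{exist}
Such values of $t$ exist, and their coordinates may be taken in any given infinite subset of $\pi R$. For a power series in one variable this follows from the Weierstrass preparation theorem, and the general case follows by induction on the number of variables.
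\end{remark}

\section{The reduction to orthogonal periods}\label{sec:orthogonal}

In this section we deduce the general case from Theorem~\ref{curve}. If one only wants a surjection, this is immediate.

\begin{proposition}\label{genus}
An abelian variety $A$ over $K$ of dimension $n\ge2$ with split toric reduction is a quotient of the Jacobian of a Mumford curve over $K$ of genus $1+2^{n-1}(n-1)\,n!$.
\end{proposition}

\begin{proof}
Write $A^{\an}=T/\Lambda$ and choose a polarization $H$. There are $b_1,\dots,b_n\in\Lambda$ which are orthogonal for $v([\ ,\ ])$ and satisfy $v([b_i,b_i])\ge2n$. Let $M$ be their span, and let $q_{ij}=[b_i,b_j]$. The characters $H(b_i)$ define an isogeny $T\to\Gm^n$, and we get isogenies
\begin{equation}\label{zigzag}
A\longleftarrow T/M\longrightarrow A_q\longleftarrow B_{q,d}.
\end{equation}
Apply Theorem~\ref{curve} with $d=(2,\dots,2)$ and $c=\pi^2$.
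\end{proof}

Recall that a homomorphism of abelian varieties is an \emph{optimal quotient} if it is smooth and surjective with connected kernel. Equivalently, its dual is a closed immersion~\cite[Proposition 3.3]{ConSte01}. To obtain optimal quotients we carry out~\eqref{zigzag} one prime at a time. This requires a standard fact about quadratic forms.

\begin{lemma}\label{forms}
Let $b$ be a positive definite symmetric $\Z$-valued bilinear form on a lattice, and let $l$ be a prime. There are positive integers $a_1,\dots,a_r$, with $r\ge0$, such that $b\oplus\langle a_1,\dots,a_r\rangle$ has an orthogonal basis over $\Z_{(l)}$.
\end{lemma}

\begin{proof}
We work over $\Z_{(l)}$, by induction on the rank. Let $l^a$ generate the ideal of values of $b$. If some $b(x,x)$ generates this ideal, then $x$ spans an orthogonal direct summand and we apply induction. Otherwise $l=2$, by the polarization identity. Choose $x,y$ such that $b(x,y)$ generates the ideal. Their Gram matrix is $2^a$ times an invertible matrix, so they span an orthogonal direct summand, and by induction it suffices to treat this summand.

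Adjoin an orthogonal vector $z$ with $b(z,z)=2^a$, and put $b'=2^{-a}b$. Then $b'(x+z,x+z)$ is a unit. The projection of $y$ to the orthogonal complement of $x+z$ has norm
\[
b'(y,y)-b'(x,y)^2/b'(x+z,x+z),
\]
which is also a unit. Splitting off these two vectors leaves a module of rank one.
\end{proof}

\begin{proposition}\label{factor}
Let $A\ne0$ have split toric reduction over $K$. There is an integer $n\ge2$ with the following property. For every $N$, the variety $A$ is a direct factor of some $B_{q,d}$, where $q$ is orthogonal of size $n$, all $d_i\ge2$, and all $v(q_{ii})\ge N$.
\end{proposition}

\begin{proof}
By Zarhin's trick~\cite{Zar85}, $(A\times A^\vee)^4$ has a principal polarization over $K$. It has split toric reduction, so we may assume that $A$ is principally polarized.

Let $l$ be a prime. Put $\delta_l=3$ if $l=2$, and $\delta_l=2$ otherwise. Apply Lemma~\ref{forms} to the form $v([\ ,\ ])$ of $A$, and let $A_l$ be the product of $A$ with the Tate curves of periods $\pi^{a_1},\dots,\pi^{a_r}$, with the product polarization. The lattice of $A_l$ has a sublattice of index $i_l$ prime to $l$ with an orthogonal basis. Multiplying this basis by a power of $\delta_l$, we may assume that its vectors have norm at least $N$.

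Form the diagram~\eqref{zigzag} for $A_l$ and this basis, with $d=(\delta_l,\dots,\delta_l)$, and call its right hand term $B_l$. As the polarization is principal, the degrees of all three isogenies divide a power of $i_l\delta_l$. We therefore have homomorphisms
\[
A\xrightarrow{\iota_l}B_l\xrightarrow{g_l}A,\qquad g_l\iota_l=m_l,
\]
where the integer $m_l$ divides a power of $i_l\delta_l$. Here $g_l$ is an integer multiple of the quasi-isogeny $B_l\to A_l$ given by~\eqref{zigzag}, followed by the projection to $A$.

Let $S$ be the set of primes dividing $6i_2$. It does not depend on $N$, and neither do the dimensions of the $B_l$. Every prime factor of $m_2$ lies in $S$, and $l\nmid m_l$. So there are integers $c_l$ with $\sum_{l\in S}c_lm_l=1$. Then
\begin{equation}\label{retraction}
g=\sum_{l\in S}c_lg_l:\ \prod_{l\in S}B_l\longrightarrow A
\end{equation}
has the section $(\iota_l)_l$. The product is of the required form, its period matrix being made of those of the $B_l$, with the entry $1$ outside the diagonal blocks.
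\end{proof}

\begin{theorem}\label{main}
For an abelian variety $A\ne0$ over $K$ the following are equivalent.
\begin{enumerate}
\item $A$ has split toric reduction.
\item $A$ is an optimal quotient of the Jacobian of a Mumford curve over $K$.
\item $A$ is an abelian subvariety of the Jacobian of a Mumford curve over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Split toric reduction passes to isogeny factors, so (2) and (3) imply (1). Assume (1), and take $B=B_{q,d}$ as in Proposition~\ref{factor} with $N=2n$. Theorem~\ref{curve}, with $c=\pi^2$, and Remark~\ref{exist} give a Mumford curve $X\subset B$ such that $J(X)\to B$ is an optimal quotient. Composing with the projection to the direct factor $A$ proves (2). Applying (2) to $A^\vee$ and dualizing proves (3).
\end{proof}

The construction also respects polarizations. This gives the analogue, for Mumford curves, of the theorem that every principally polarized abelian variety is a Prym--Tyurin variety~\cite{Wel87}.

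\begin{proposition}\label{prym}
If $\lambda$ is a principal polarization of $A$, the embedding in Theorem~\ref{main}(3) may be chosen so that the canonical polarization of the Jacobian restricts to a multiple of $\lambda$.
\end{proposition}

\begin{proof}
Use $\lambda$ in the proof of Proposition~\ref{factor}, omitting Zarhin's trick. In~\eqref{zigzag}, the given polarization and that of $A_q$ have the same pullback to $T/M$. Hence the quasi-isogeny $B_l\to A_l$ is compatible with the polarizations. If $\phi_L:B\to B^\vee$ is the polarization defined by $L$, it follows that the map~\eqref{retraction} satisfies
\[
g\,\phi_L^{-1}g^\vee\in\mathbb{Q}\cdot\lambda^{-1}.
\]
The curve $X$ is an intersection of $n-1$ divisors algebraically equivalent to $L$. For such a curve the composition of $\phi_L$ with $B^\vee\to J(X)\to B$ is multiplication by $\pm(L^n)/n$, see~\cite{Mat59}. So the polarization induced by the embedding $A^\vee\to B^\vee\to J(X)$ is a rational multiple of $\lambda^{-1}$. The multiple is an integer because $\lambda$ is an isomorphism. Finally, identify $A$ with $A^\vee$ by $\lambda$.
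\end{proof}

\section{The non-split case}\label{sec:nonsplit}

The equations~\eqref{theta} do not depend on the ordering of the coordinates. This allows us to descend the curves of Section~\ref{sec:theta} along a Weil restriction.

\begin{theorem}\label{nonsplit}
Let $K'/K$ be a finite Galois extension, and let $A\ne0$ be an abelian variety over $K$ such that $A_{K'}$ has split toric reduction. Then $A$ is an optimal quotient of $J(X)$ for a curve $X$ over $K$ such that $X_{K'}$ is a Mumford curve over $K'$.
\end{theorem}

\begin{proof}
Let $G$ be the Galois group, and let $R'$ and $v'$ be the ring of integers and the normalized valuation of $K'$. Put $c=\pi^2\in K$. By Proposition~\ref{factor}, $A_{K'}$ is a direct factor of some $B'=B_{q',d'}$ of dimension $n'$, where $q'$ is orthogonal, $d_i'\ge2$ and $v'(q'_{ii})\ge n'|G|\,v'(c)$.

Let $B=\Res_{K'/K}B'$. Then $\Res_{K'/K}A_{K'}$ is a direct factor of $B$. The trace map $\Res_{K'/K}A_{K'}\to A$ is an optimal quotient, since over $K'$ it is the sum map $A^{G}\to A$. So $A$ is an optimal quotient of $B$.

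Over $K'$ the variety $B$ is the product of the conjugates of $B'$. Thus $B_{K'}=B_{q,d}$, where $q$, $d$ and $c$ satisfy~\eqref{hyp} over $K'$ with $n=n'|G|$. The descent datum is induced by the semilinear action of $G$ on $\Gm^n$ that permutes the blocks of coordinates. We have $q_{\sigma i,\sigma j}=\sigma(q_{ij})$, and hence $a(\sigma m)=\sigma(a(m))$. Since $c\in K$, the series $F_s$ are invariant under $G$ provided that
\begin{equation}\label{invariant}
t_{\sigma\bar m}=\sigma(t_{\bar m})\qquad\text{for all }\sigma\in G\text{ and all }\bar m.
\end{equation}

By Galois descent for vector spaces, the $K'$-vector space of all tuples $t$ has a basis $(b_j)$ consisting of solutions of~\eqref{invariant}. After scaling by a power of $\pi$, their coordinates lie in $R'$. Let $\tau$ be as in Theorem~\ref{curve}. Then $\tau(\sum_j y_jb_j)$ is a non-zero power series in the $y_j$, so by Remark~\ref{exist} it does not vanish for some choice of $y_j\in\pi R$. The tuple $t=\sum_j y_jb_j$ satisfies~\eqref{invariant}. The Mumford curve $X_t\subset B_{K'}$ is therefore stable under $G$, and descends to a curve $X\subset B$. The map $J(X)\to B$ is an optimal quotient, because this holds over $K'$.
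\end{proof}

\begin{corollary}\label{toric}
Every abelian variety over $K$ with toric reduction is an optimal quotient of a Jacobian over $K$ with toric reduction.
\end{corollary}

\begin{proof}
The torus splits over a finite unramified Galois extension $K'/K$, and N\'eron models commute with unramified base change.
\end{proof}

\section{The relation with the Drinfeld upper half plane}\label{sec:drinfeld}

In this section we assume that $k$ is finite, with $Q$ elements. Let $\Omega=\PP^1-\PP^1(K)$ be the Drinfeld upper half plane. A torsion free cocompact lattice $\Gamma\subset\PGL_2(K)$ is a Schottky group with limit set $\PP^1(K)$, so $\Gamma\backslash\Omega$ is a Mumford curve. The curves obtained in this way are easy to recognize.

\begin{lemma}\label{pointless}
A Mumford curve $Y$ over $K$ with $Y(K)=\emptyset$ is isomorphic to $\Gamma\backslash\Omega$ for a torsion free cocompact lattice $\Gamma\subset\PGL_2(K)$.
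\end{lemma}

\begin{proof}
Let $\Gamma$ be the Schottky group of $Y$. A point of $\PP^1(K)-\mathcal{L}_\Gamma$ would give a rational point of $Y$, so $\mathcal{L}_\Gamma=\PP^1(K)$. The tree spanned by $\mathcal{L}_\Gamma$ has finite quotient by $\Gamma$, see~\cite[\S1]{Mum72a}. Here it is the whole Bruhat--Tits tree, so $\Gamma$ is cocompact.
\end{proof}

It remains to remove the rational points of a Mumford curve by passing to a cover, without losing the degeneracy of the reduction.

\begin{proposition}\label{cover}
Let $X$ be a Mumford curve over $K$ with $X(K)\ne\emptyset$. There is a finite morphism $Y\to X$ of degree $Q+1$, with $Y$ a Mumford curve over $K$, such that $Y(K)=\emptyset$ and $J(X)\to J(Y)$ is a closed immersion.
\end{proposition}

\begin{proof}
Resolving the nodes of a model, we obtain a regular model $\XX$ of $X$ with split degenerate special fiber. Let $\Sigma$ be the finite set of smooth rational points of $\XX_k$. Every section of $\XX$ passes through $\Sigma$, so $\Sigma\ne\emptyset$. Let $\XX'$ be the blowup of $\XX$ at $\Sigma$. It is regular, and its special fiber is obtained from $\XX_k$ by attaching a reduced projective line $E_P$ at each $P\in\Sigma$. Let $E_P^\circ$ be the complement of the node in $E_P$. Every section of $\XX'$ passes through some $E_P^\circ$. The open formal subscheme of the completion of $\XX'$ supported on $E_P^\circ$ is a smooth lift of the affine line, so we may identify it with $\Spf R\langle w\rangle$. The node of $E_P$ is then the point $w=\infty$.

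Choose a form $G(x,y)$ of degree $Q+1$ over $R$ whose reduction is irreducible over $k$, and put
\[
h=\frac{G(x,y)}{xy^Q-x^Qy}.
\]
The numerator and denominator are coprime modulo $\pi$, so $h:\PP^1_R\to\PP^1_R$ is finite and flat of degree $Q+1$. The fiber of its reduction $\bar h$ over $\infty$ is the reduced scheme $\PP^1(k)$. In particular, $\bar h$ is \'etale over a neighborhood of $\infty$.

We first construct the special fiber $Y_0$ of the cover. Take $Q+1$ copies of $\XX_k$, indexed by $\PP^1(k)$, and a copy $C_P$ of $\PP^1_k$ for each $P\in\Sigma$. Glue the point $\alpha\in C_P(k)$ to the point $P$ on the copy indexed by $\alpha$. The result is a connected split degenerate curve $Y_0$. Map it to $\XX'_k$ by the identity on each copy of $\XX_k$ and by $\bar h:C_P\to E_P$. This map is finite. It is \'etale at the nodes, since it is so on each branch. It is therefore \'etale over the complement of a finite set $\Delta\subset\bigcup_P E_P^\circ$.

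We now lift the cover to the completion of $\XX'$. Over $\XX'_k-\Delta$ it lifts uniquely to a finite \'etale cover. Over each $E_P^\circ$ we use the lift given by $h$. Over $E_P^\circ-\Delta$ these are two finite \'etale lifts of the same cover, so they are canonically isomorphic and may be glued. By Grothendieck's existence theorem we get a finite flat morphism $\YY\to\XX'$ with $\YY_k=Y_0$. At each point of $Y_0$, the scheme $\YY$ is either \'etale over $\XX'$ or smooth over $R$. So its generic fiber $Y$ is smooth. It is geometrically connected because $H^0(Y_0,\OO)=k$. Thus $Y$ is a Mumford curve.

A point of $Y(K)$ would extend to a section of $\YY$, whose image in $\XX'$ passes through some $E_P^\circ$. Its reduction would be a rational point of $C_P$ at which $\bar h\ne\infty$. There is no such point, so $Y(K)=\emptyset$.

Finally, the kernel of $J(X)\to J(Y)$ is killed by $Q+1$, which is invertible in $R$. It is therefore \'etale. Suppose that it is non-trivial, and extend scalars to a completed algebraic closure of $K$. Then $Y\to X$ factors through a surjection onto a connected $\mu_l$-torsor $X''\to X$, for some prime $l\mid Q+1$. Let $D\subset X^{\an}$ be the closed disc $|w|\le1$ attached to some $P\in\Sigma$. Line bundles on $D$ are trivial, and every unit on $D$ is an $l$th power because $l$ is prime to the residue characteristic. So $X''$ splits over $D$, and the preimage of $D$ in $Y^{\an}$ is disconnected. But this preimage is the domain $|h|\le1$, the complement in $\PP^1$ of $Q+1$ open residue discs, which is connected. This contradiction completes the proof.
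\end{proof}

\begin{theorem}\label{lattice}
Let $K$ be a non-archimedean local field, and let $A\ne0$ be an abelian variety over $K$. Then $A$ has split toric reduction if and only if it is an optimal quotient of $J(\Gamma\backslash\Omega)$ for some torsion free cocompact lattice $\Gamma\subset\PGL_2(K)$. The same holds with ``abelian subvariety'' in place of ``optimal quotient''.
\end{theorem}

\begin{proof}
As $\Gamma\backslash\Omega$ is a Mumford curve, every isogeny factor of its Jacobian has split toric reduction. Conversely, suppose that $A$ has split toric reduction. By Theorem~\ref{main} it embeds in $J(X)$ for a Mumford curve $X$ over $K$. By Proposition~\ref{cover} we may assume that $X(K)=\emptyset$, and then $X=\Gamma\backslash\Omega$ by Lemma~\ref{pointless}. Applying this to $A^\vee$ and dualizing gives the statement about optimal quotients.
\end{proof}

\begin{remark}
The lattice cannot be arithmetic in general. There are countably many conjugacy classes of arithmetic lattices, and each of the corresponding Jacobians has countably many optimal quotients, whereas there are uncountably many Tate curves over $K$.
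\end{remark}

\end{document}
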